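\documentclass{revtex4}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\DD}{\mathcal D}
\newcommand{\EE}{\mathbb E}
\newcommand{\hH}{h_{\mathrm H}}

\begin{document}

\title{Sharp critical coupling constants for binding many bosons to a different particle}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A short-range well too weak to bind one boson to a mobile particle can still bind many of them. We give an upper bound for the corresponding critical coupling constant which is strictly below the envelope theory bound, for any number $N$ of bosons and any finite masses. In three dimensions, we prove that the first two terms of this bound at large $N$ are exact. The limit is the Hartree threshold for a static source. The correction is of order $N^{-1/3}$ or $N^{-1/2}$, according to the strength of the force between the bosons, and its coefficient is determined in both cases.
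\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

With short-range forces, a quantum system can be bound although none of its pairs is bound \cite{rich94,mosz00}. We study this effect in three dimensions for $N\ge2$ bosons of mass $m_a$ and one particle $b$ of mass $m_b$. We set $\hbar^2/(2m_a)=1$ and $\eta=m_a/m_b>0$. If $x_i$ is the position of boson $i$ relative to particle $b$, the internal Hamiltonian is
\begin{equation}
\label{H}
H=T-\eta\,\DD^2-g\sum_{i<j}w(x_i-x_j)-h\sum_i v(x_i),\qquad T=-\sum_i\Delta_i,\qquad \DD=\sum_i\nabla_i .
\end{equation}
The wells $v$ and $w$ are central, nonnegative and not identically zero, and $g$ can have either sign. The critical coupling constant $h_N$ is the infimum of the real values of $h$ for which $H$ has a state of negative energy.

Tourbez, Semay and Chevalier \cite{tour25} obtained upper bounds for $h_N$ with the envelope theory (ET) when $g\ge0$, and left open how far they are from the exact values. Lower bounds of Hall--Post type were given by Richard and Fleck \cite{rich94}. For $g=0$ and a regularised contact force, Christianen, Cirac and Schmidt \cite{chri22} showed that a minimal attraction is needed whatever $N$. They also gave variational evidence that the threshold decreases with $N$, because the bosons share the kinetic energy of particle $b$. Straley and Kolomeisky \cite{stra06} analysed collective binding by a static, nearly resonant well within the Gross--Pitaevskii approximation. General mean-field theorems \cite{lewi14} give energies up to an error $o(N)$, so they cannot certify that a system is unbound. To our knowledge, the rate at which $h_N$ converges at large $N$ has not been determined before.

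In Sec.~\ref{sec:any}, an upper bound is derived which improves the ET for every $N$ and also holds for $g<0$. In Sec.~\ref{sec:large}, a matching lower bound gives the first two terms of the exact $h_N$ at large $N$. This is our main result. A summary is given in Sec.~\ref{sec:sum}, and two many-body estimates are proved in the appendices.

\section{Arbitrary number of bosons}
\label{sec:any}

We assume that $v$ and $w$ are continuous, that $v$ is $C^2$ away from the origin, and that
\begin{equation}
\label{hyp}
v+|\nabla v|+w\le C\theta,\qquad |\nabla^2v|\le \frac{C}{|x|},\qquad \hat w\in L^1,\qquad\textrm{where}\quad \theta(x)=\frac1{(1+|x|^2)^2}.
\end{equation}
Here $\nabla^2v$ is the Hessian matrix and $\hat w$ is the Fourier transform. Exponential and Gaussian wells are allowed. The letters $c$ and $C$ denote positive constants independent of $N$, and $\|\cdot\|$ is the $L^2$ norm. For a real one-body function $u$, we write
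\begin{equation}
U_u(y)=\int v(x-y)\,u(x)^2dx,\qquad s(u)=U_u(0),\qquad I(u)=\frac12\iint u(x)^2w(x-y)\,u(y)^2dx\,dy .
\end{equation}

\begin{theorem}
\label{th1}
For real normalised $u,\chi\in H^1$, let $t=\|\nabla u\|^2$ and $\tau=\|\nabla\chi\|^2$. For all $N$, $\eta$ and $g$,
\begin{equation}
\label{hbar}
h_N\le\bar h_N=\inf_{u,\chi}\ \frac{1}{\int U_u\chi^2}\left[t\,\frac{(N-1)t+(1+\eta)\tau}{Nt+\tau}-(N-1)g\,I(u)\right],
\end{equation}
the infimum being taken over pairs with $\int U_u\chi^2>0$. Suppose that the ET is variational, that is to say $g\ge0$ and $v$, $w$ are convex functions of $|x|^2$. Then $\bar h_N<h_N^{\mathrm{ET}}$ whenever the ET equations of \cite{tour25} give a critical constant $h_N^{\mathrm{ET}}$ for the bosonic ground state.
\end{theorem}

Product states are commonly used for boson clusters \cite{hall00} and for self-trapped impurities \cite{brud08}. We remove their centre of mass motion with the argument behind the Blachman--Stam inequality \cite{stam59}.

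\emph{Proof.} Let $f=\chi(r_b)\prod_iu(r_i)$, and define a normalised symmetric state $\Psi\ge0$ by
\[
\Psi(x_1,\dots,x_N)^2=\int \chi(y)^2\prod_i u(x_i+y)^2\,dy .
\]
The operator $\nabla_{\rm tot}=\nabla_b+\sum_i\nabla_i$ differentiates with respect to $y$. So $\Psi\nabla_i\Psi=\int f\,(\nabla_i-a\nabla_{\rm tot})f\,dy$ for every number $a$. The gradients of $f$ with respect to different particles are orthogonal in $L^2$, and the Cauchy--Schwarz inequality gives
\[
\|\nabla_i\Psi\|^2\le\min_a\left[t-2at+a^2(Nt+\tau)\right]=t-\frac{t^2}{Nt+\tau}.
\]
In the same way, $-\Psi\DD\Psi=\int f\,(\nabla_b-a\nabla_{\rm tot})f\,dy$ gives $\|\DD\Psi\|^2\le\tau-\tau^2/(Nt+\tau)$. The potential energies of $\Psi$ and $f$ are equal, and (\ref{hbar}) follows.

With the parameters $R_0$ and $A=r_{aa}^2/2$ of \cite{tour25}, the ET energy is
\begin{equation}
\label{ET}
E=\frac94\left[\frac{N-1}{A}+\frac{1+N\eta}{NR_0^2}\right]-\frac{N(N-1)}2\,g\,w(\sqrt{2A})-Nh\,v(r_0'),\qquad r_0'^2=R_0^2+\frac{N-1}{N}A .
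\end{equation}
At $h=h_N^{\mathrm{ET}}>0$, it vanishes and is stationary in $A$ and $R_0$. Since $gw'\le0$, the two stationarity conditions imply
\begin{equation}
\label{AR}
A\le NR_0^2/\sqrt{1+N\eta},
\end{equation}
with equality if $g=0$. We can therefore take for $u^2$ and $\chi^2$ centred Gaussians with mean square radii $A$ and $R_0^2-A/N>0$. Then $t=9/(4A)$ and $\tau=9/[4(R_0^2-A/N)]$, and $N$ times the kinetic term in (\ref{hbar}) equals the kinetic term in (\ref{ET}). The mean square distances for the two types of pairs are $2A$ and $r_0'^2$. Jensen's inequality gives $2I(u)\ge w(\sqrt{2A})$ and $\int U_u\chi^2>v(r_0')$. The second inequality is strict because $v$ is not affine in $|x|^2$. Hence $\bar h_N<h_N^{\mathrm{ET}}$. $\square$

This proof does not need the bounds (\ref{hyp}). It applies to Yukawa wells, and to any dimension $D$ if $9/4$ is replaced by $D^2/4$.

\section{Large number of bosons}
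\label{sec:large}

The three types of energy in (\ref{H}) are comparable when
\begin{equation}
g=\frac{\lambda}{N-1},
\end{equation}
and we now keep $\lambda$ and $\eta$ fixed. The result involves only one-body quantities.

Let $h_0=\inf\|\nabla u\|^2/s(u)$ be the critical constant for one boson in a static well. We use the following standard facts about the zero-energy problem. The form $s$ is compact on $\dot H^1=\{u\in L^6:\nabla u\in L^2\}$, and its largest eigenvalue $1/h_0$ is simple. The corresponding solution of
\begin{equation}
\label{phi}
-\Delta\phi=h_0v\phi,\qquad s(\phi)=1,
\end{equation}
is positive, radial and bounded, and $r\phi(r)$ increases to a finite limit. Thus $\phi\in L^4$ but $\phi\notin L^2$. We define
\begin{equation}
\label{const}
\alpha=\lim_{r\to\infty}4\pi r^2\phi(r)^2,\qquad B=\frac{\alpha^2}4-\lambda I(\phi),\qquad k=\frac{h_0}3\int\phi\,\nabla v\cdot\nabla\phi .
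\end{equation}
Let $q(u)=\|\nabla u\|^2-h_0s(u)\ge0$. Differentiating (\ref{phi}) shows that $k=q(\partial_1\phi)>0$.

On the set $\mathcal B=\{u\in H^1:u\ge0,\ \|u\|\le1\}$, and omitting vanishing denominators, we define
\begin{equation}
\label{Hartree}
\gamma=\inf_{\mathcal B}\frac{\|\nabla u\|^2}{I(u)},\qquad
\lambda_c=\inf_{\mathcal B}\frac{q(u)}{I(u)},\qquad
\hH(\lambda)=\inf_{\mathcal B}\frac{\|\nabla u\|^2-\lambda I(u)}{s(u)} .
\end{equation}
The last quantity is the Hartree threshold for a static source, and $\mathcal M$ denotes its set of minimisers. If $\lambda>\gamma$, the bosons bind by themselves: moving $\chi$ far away in (\ref{hbar}) gives $h_N=-\infty$ for large $N$. So we suppose $\lambda<\gamma$. Finally, the stiffness of the well created by the bosons for particle $b$ is measured by the symmetric matrix
\begin{equation}
M(u)=-\frac12\nabla^2U_u(0)=\int u\,\nabla v\otimes\nabla u .
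\end{equation}
In particular, $h_0M(\phi)$ is $k$ times the unit matrix.

\begin{theorem}
\label{th2}
One has $0<\lambda_c<\gamma$. For $\lambda<\gamma$ and $\lambda\ne\lambda_c$, as $N\to\infty$,
\begin{equation}
\label{main}
h_N=\hH+\delta_N+o(\delta_N)\qquad\textrm{and}\qquad\bar h_N=\hH+\delta_N+o(\delta_N),
\end{equation}
where
\begin{align}
\label{d1}
&\hH=h_0, && \delta_N=3\left(\frac{9Bk\,\eta}{4N}\right)^{1/3} && \textrm{if}\quad\lambda<\lambda_c,\\
\label{d2}
&0<\hH<h_0, && \delta_N=\Gamma\left(\frac{\hH\,\eta}{N}\right)^{1/2},\quad\Gamma=\min_{u\in\mathcal M}\frac{\tr\sqrt{M(u)}}{s(u)} && \textrm{if}\quad\lambda_c<\lambda<\gamma .
\end{align}
The constants $B$ in (\ref{d1}) and $\Gamma$ in (\ref{d2}) are strictly positive.
\end{theorem}

No uniqueness or nondegeneracy of the Hartree minimisers is assumed. Formula (\ref{d1}) includes noninteracting bosons and all $\lambda<0$. The proof occupies the next three subsections.

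We shall use several times that $\|u\nabla u\|_{3/2}\le C\|\nabla u\|^2$, by the Sobolev inequality. It implies that $M$ is continuous on $\dot H^1$ and that
\begin{equation}
\label{Ucont}
|\nabla^2U_u(y)-\nabla^2U_u(0)|\le C\,\|\nabla v(\cdot-y)-\nabla v\|_3\,\|\nabla u\|^2 .
\end{equation}
The $L^3$ norm here is bounded and tends to zero with $y$.

\subsection{Static source}

Let $\mathcal E(u)=\|\nabla u\|^2-\lambda I(u)-\hH s(u)$, which is nonnegative on $\mathcal B$. A sequence in $\mathcal B$ is called minimising if $\mathcal E(u_j)/s(u_j)\to0$. With $\lambda_+=\max(\lambda,0)$ and $\ell=1-\lambda_+/\gamma>0$, we have
\begin{equation}
\label{coer}
\|\nabla u\|^2-\lambda I(u)\ge\ell\,\|\nabla u\|^2\qquad\textrm{for}\quad\|u\|\le1 .
\end{equation}

\begin{lemma}
\label{lem1}
(a) $0<\lambda_c<\gamma$.

(b) If $\lambda<\lambda_c$, then $\hH=h_0$, $B>0$ and $\mathcal E\ge c\,s^2$ on $\mathcal B$. Every minimising sequence satisfies $u_j/\sqrt{s(u_j)}\to\phi$ in $\dot H^1$ and $\liminf\mathcal E(u_j)/s(u_j)^2\ge B$.

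(c) If $\lambda_c<\lambda<\gamma$, then $0<\hH<h_0$, and every minimising sequence has a subsequence converging in $H^1$ to an element of $\mathcal M$. In particular, $\mathcal M$ is compact. For $u\in\mathcal M$, one has $\|u\|=1$, $M(u)\ge0$ and $M(u)\ne0$.
\end{lemma}

\emph{Proof.} (a) With $b=\nabla\phi/\phi$, one has $q(u)=\|(\nabla-b)u\|^2$. For a continuous radial $f$ with $|f|\le C\theta$, the field
\[
Y_f(x)=\frac{x}{4\pi|x|^3\phi(x)^2}\int_{|y|<|x|}f\phi^2\,dy
\]
is bounded and satisfies $\dv Y_f+2b\cdot Y_f=f$. An integration by parts gives
\begin{equation}
\label{Yf}
\int fu^2=-2\int u\,Y_f\cdot(\nabla-b)u\le2\|Y_f\|_\infty\|u\|\sqrt{q(u)} .
\end{equation}
With $f=v$, this shows that $s^2\le Cq$ on $\mathcal B$.

Write $u\in\mathcal B$ as $u=a\phi+\xi$, with $a=\int v\phi u\in[0,\sqrt{s(u)}]$. The eigenvalue $1/h_0$ is simple and isolated, so $\|\nabla\xi\|^2\le Cq(u)$. At each point, either $u\le2a\phi$ or $u\le2|\xi|$. Therefore
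\begin{equation}
\label{u4}
u^4\le16\,s(u)^2\phi^4+8u|\xi|^3,\qquad\int u|\xi|^3\le\|\xi\|_6^3\le Cq(u)^{3/2}.
\end{equation}
So $I(u)\le C\|u\|_4^4\le C(q+q^{3/2})$. As $I$ is bounded on $\mathcal B$, we get $I\le Cq$, that is to say $\lambda_c>0$.

Next, $w\le C\,\theta*v$ implies $I(u)\le C\max U_u$. After a translation of $u$ which brings this maximum to the origin, $q/I\le\|\nabla u\|^2/I-h_0/C$. Hence $\lambda_c<\gamma$.

(b) Let $u_\kappa$ be the normalised multiple of $\phi\,e^{-\kappa|x|}$. A similar trial function is used in \cite{stra06}. As $\kappa\to0$,
\begin{equation}
\label{uk}
q(u_\kappa)=\kappa^2,\qquad s(u_\kappa)\sim\frac{2\kappa}\alpha,\qquad I(u_\kappa)\sim s(u_\kappa)^2I(\phi).
\end{equation}
This gives $\hH\le h_0$ and $\lambda_cI(\phi)\le\alpha^2/4$, so $B>0$. Since $q-\lambda I\ge(1-\lambda_+/\lambda_c)q$, we have $\hH=h_0$ and $\mathcal E\ge cq\ge cs^2$.

Let $u_j$ be minimising, $s_j=s(u_j)$ and $\phi_j=u_j/\sqrt{s_j}$. Then $q(\phi_j)\to0$, and the decomposition used in (a) gives $\phi_j\to\phi$ in $\dot H^1$. Since $\|\phi_j\|^2\le1/s_j$ and $\phi\notin L^2$, we have $s_j\to0$.

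To bound $\liminf\mathcal E(u_j)/s_j^2$, we may suppose that $q(u_j)\le Cs_j^2$. By (\ref{u4}), $\phi_j^4$ is then bounded by $16\phi^4$ plus a function tending to zero in $L^1$. So $\phi_j\to\phi$ in $L^4$, and $I(u_j)/s_j^2\to I(\phi)$. Now use (\ref{Yf}) with $f\ge0$ compactly supported in $|x|\ge\rho$ and $\int f\phi^2=1$. As $\|Y_f\|_\infty\le[4\pi\rho^2\phi(\rho)^2]^{-1}$, we obtain $\liminf\sqrt{q(u_j)}/s_j\ge2\pi\rho^2\phi(\rho)^2$. This tends to $\alpha/2$ as $\rho\to\infty$, which proves (b).

(c) The definition of $\lambda_c$ and (\ref{coer}) give $\ell h_0\le\hH<h_0$. A minimising sequence satisfies $\|\nabla u_j\|^2\le Cs_j\le C$. If $s_j\to0$ along a subsequence, then $I(u_j)\le C\|\nabla u_j\|^3=o(s_j)$, which would imply $\hH\ge h_0$. So a subsequence converges weakly in $H^1$ to some $u\in\mathcal B$ with $s(u)=\lim s_j>0$.

Put $\xi_j=u_j-u$. Then $u\xi_j\to0$ in $L^1$ and $\int(w*u^2)\xi_j^2\to0$, so $I(u_j)=I(u)+I(\xi_j)+o(1)$. Also, $\|\xi_j\|\le1$ for large $j$. By (\ref{coer}),
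\[
\mathcal E(u_j)\ge\mathcal E(u)+\ell\|\nabla\xi_j\|^2+o(1).
\]
Thus $u\in\mathcal M$ and $\nabla\xi_j\to0$. Since $\lambda>0$, a minimiser has norm 1, so the convergence also holds in $L^2$.

Applying $\mathcal E\ge0$ to the translates of $f\in\mathcal B$ gives
\begin{equation}
\label{transl}
\mathcal E(f)\ge\hH\,[U_f(y)-U_f(0)]\qquad\textrm{for all } y .
\end{equation}
So, for $u\in\mathcal M$, $U_u$ is maximal at the origin and $M(u)\ge0$. Moreover $u>0$, since $u$ is a nonnegative solution of a Schr\"odinger equation with a bounded potential. We can thus choose $\zeta\in C_c^\infty$ with $p=-2\int\zeta u^2\nabla v\ne0$. Let $f_a$ be the normalised multiple of $(1+a\zeta)u$. As $a\to0$, $\mathcal E(f_a)=O(a^2)$ and $\nabla U_{f_a}(0)=ap+O(a^2)$. If $M(u)$ vanished, (\ref{Ucont}) would give $U_{f_a}(Lap)-U_{f_a}(0)=L|p|^2a^2+o(a^2)$ for every fixed $L$. This contradicts (\ref{transl}) for large $L$. $\square$

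\subsection{Upper bound}

The kinetic term in (\ref{hbar}) is at most $t+\eta\tau/N$, so
\begin{equation}
\label{up}
\bar h_N-\hH\le\frac{\mathcal E(u)+\hH\left[s(u)-\int U_u\chi^2\right]+\eta\tau/N}{\int U_u\chi^2}.
\end{equation}
Let $\chi^2$ be a centred Gaussian with covariance matrix $\Sigma\to0$. Then $\tau=\frac14\tr\Sigma^{-1}$. By (\ref{Ucont}), the bracket equals $\tr(M(u)\Sigma)+o(\|\nabla u\|^2\tr\Sigma)$.

If $\lambda<\lambda_c$, we take $u=u_\kappa$ and $\Sigma$ equal to $\nu$ times the unit matrix. With $s=s(u_\kappa)$, the right-hand side of (\ref{up}) is
\begin{equation}
\label{three}
(1+o(1))\left[Bs+3k\nu+\frac{3\eta}{4Ns\nu}\right].
\end{equation}
The product of the three terms is $9Bk\eta/(4N)$. We choose $\kappa$ and $\nu$, both of order $N^{-1/3}$, so that these terms are asymptotically equal. This gives $\delta_N+o(\delta_N)$. In this trial state, a number of bosons of order $N^{2/3}$ are inside the well, and the others form a halo with a radius of order $N^{1/3}$.

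If $\lambda>\lambda_c$, we take $u\in\mathcal M$ and $\Sigma=\Sigma_0/\sqrt N$. The right-hand side of (\ref{up}) is
\[
\frac{\hH\tr(M(u)\Sigma_0)+\frac\eta4\tr\Sigma_0^{-1}+o(1)}{s(u)\sqrt N}.
\]
The infimum of the first two terms over $\Sigma_0>0$ is $\sqrt{\eta\hH}\tr\sqrt{M(u)}$. So $\bar h_N\le\hH+\delta_N+o(\delta_N)$ in both cases.

\subsection{Lower bound}

We fix $0<\beta<1$ and set
\begin{equation}
\label{hbeta}
h=\hH+(1-\beta)\delta_N .
\end{equation}
It remains to prove that $H\ge0$ for large $N$. It suffices to consider real symmetric $\Psi\in C_c^\infty$, and we write $\langle O\rangle=\langle\Psi|O|\Psi\rangle$.

No additive error can be accepted, because widely spread states have energies arbitrarily close to zero. We therefore sort the configurations according to
\begin{equation}
Z=n+W,\qquad n=\sum_i\theta(x_i),\qquad W=\frac1N\sum_{i<j}\theta(x_i-x_j).
\end{equation}
The two following estimates are proved in the appendices.

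\begin{lemma}
\label{lem2}
There is $c_1>0$ with the following property. For every $L\ge1$ and $N\ge N_0(L)$, one has $\langle H\rangle\ge c_1\langle Z\rangle/L$ if $\Psi$ is supported in $\{Z\le2L\}$.
\end{lemma}

\begin{lemma}
\label{lem3}
There are $c_2>0$ and $z_0$, independent of $N$, such that $\langle H\rangle\ge c_2\sqrt z\,\|\Psi\|^2$ if $z\ge z_0$ and $\Psi$ is supported in $\{z\le Z\le4z\}$.
\end{lemma}

Choose smooth functions $\zeta_j\ge0$ on $[0,\infty)$ with $\sum_{j\ge0}\zeta_j^2=1$, where $\zeta_0$ is supported in $[0,2]$ and $\zeta_j$ in $[2^{j-1},2^{j+1}]$ for $j\ge1$. They can be chosen so that $\omega(a)=a^2\sum_j\zeta_j'(a)^2$ is bounded.

From $|\nabla\theta|\le2\theta\le2$, we get $|\nabla_iZ|\le4$ and $\sum_i|\nabla_iZ|\le4Z$, hence $\sum_i|\nabla_iZ|^2\le16Z$. Also, $|\DD Z|=|\DD n|\le2Z$. Let $L\ge\max(1,z_0)$. The IMS localisation formula \cite{cyco87} for the partition $\zeta_j(Z/L)$ reads
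\[
H=\sum_j\zeta_jH\zeta_j-\sum_j\Big(\sum_i|\nabla_i\zeta_j|^2+\eta|\DD\zeta_j|^2\Big).
\]
With the two lemmas, it gives for $N\ge N_0(L)$
\begin{equation}
\label{IMS}
H\ge c_1a\,\zeta_0(a)^2+c_2\sqrt L\,[1-\zeta_0(a)^2]-(16+4\eta)\,\omega(a),\qquad a=Z/L .
\end{equation}

The function $\omega$ vanishes wherever $\zeta_0=1$, and in particular on $[0,1]$. So $1-\zeta_0^2$ has a positive minimum on the compact set of points $a\in[1,2]$ where $(16+4\eta)\omega\ge c_1a\zeta_0^2$. For $a\ge2$, it equals 1. The right-hand side of (\ref{IMS}) is therefore nonnegative for all $a$ once $L$ is large enough. With such an $L$ fixed, $H\ge0$ for $N\ge N_0(L)$. Thus $h_N\ge\hH+(1-\beta)\delta_N$ for large $N$. As $\beta$ is arbitrary and $h_N\le\bar h_N$, Theorem~\ref{th2} is proved. $\square$

\subsection{Tests with two potentials}

For $g=0$, (\ref{ET}) and (\ref{AR}) give for the two wells below
\begin{equation}
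h_N^{\mathrm{ET}}=\frac{9}{4\max r^2v(r)}\left(\frac{N-1+\sqrt{1+N\eta}}{N}\right)^2 .
\end{equation}
Let us first take $v(r)=(1+r^2)^{-2}$. Then $h_0=3$ and $\phi=(2/\pi)(1+r^2)^{-1/2}$, so $\alpha=16/\pi$ and $k=4\alpha\int_0^\infty r^4(1+r^2)^{-5}dr=3/4$. We obtain
\begin{equation}
h_N=3+9\left(\frac{4\eta}{\pi^2N}\right)^{1/3}+o(N^{-1/3}),\qquad\textrm{whereas}\qquad h_N^{\mathrm{ET}}=9+18\left(\frac\eta N\right)^{1/2}+O(N^{-1}).
\end{equation}
The ET limit is three times too large, and its correction has a different exponent.

Let us now take $v=w=e^{-r}$, as in the examples of \cite{tour25}, where the coupling constants are half of ours. For $g=0$, the exact limit is $h_0=j_0^2/4\approx1.45$, where $j_0$ is the first zero of the Bessel function $J_0$. The ET limit is $9e^2/16\approx4.16$.

The gain is also large at moderate $N$. For $u=\chi\propto e^{-r/2}$, one has $t=\tau=1/4$ and $\int U_u\chi^2=2I(u)=7/128$. With $N=10$ and $\eta=1$, (\ref{hbar}) gives $h_{10}\le32/7-9g/2$. Binding on the line $g=h$ is thus guaranteed above $64/77\approx0.83$, instead of $1.51$ with the ET.

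\section{Summary}
\label{sec:sum}

For $N$ bosons and one different particle, the bound (\ref{hbar}) is strictly better than the ET bound for the ground state, and it remains valid when the bosons repel each other. In three dimensions, its first two terms at large $N$ are those of the exact critical coupling constant. The limit does not depend on the mass of the different particle, and it stays at the one-body value $h_0$ until $(N-1)g$ reaches $\lambda_c$. The recoil shifts the threshold by an amount proportional to $(m_a/Nm_b)^{1/3}$ below $\lambda_c$, and to $(m_a/Nm_b)^{1/2}$ above.

At $\lambda=\lambda_c$, the limit is still $h_0$, because $h_N$ is monotonic in $\lambda$ and $\hH$ is concave, hence continuous. The correction at this point is not determined here. Fermions and excited states, for which the ET also gives estimates, are not treated, and Theorem~\ref{th2} does not cover the singular Yukawa well.

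\appendix

\section{Dilute configurations}

We prove Lemma~\ref{lem2}. Let
\[
K=\sum_i\|(\nabla_i-b(x_i))\Psi\|^2+\eta\|\DD\Psi\|^2
\]
be the energy of $\Psi$ for $g=0$ and $h=h_0$. Since $\phi$ is not constant, there is a smooth, compactly supported radial field $X$ with $\int\phi^2\dv X=\int\theta\phi^2$. The function $f=\theta-\dv X$ satisfies $\int f\phi^2=0$. So $Y_f=O(|x|^{-3})$ at infinity, and $|Y_f|^2\le C\theta$. Using the identity in (\ref{Yf}) in each variable, and $|X|\le C\theta$, we find
\[
\langle n\rangle=-2\sum_i\int\Psi\,Y_f(x_i)\cdot(\nabla_i-b(x_i))\Psi-2\int\Psi\sum_iX(x_i)\cdot\DD\Psi
\le C\left(\langle n\rangle^{1/2}+\langle n^2\rangle^{1/2}\right)K^{1/2}.
\]
As $n\le2L$ on the support of $\Psi$, it follows that
\begin{equation}
\label{TK}
\langle n\rangle\le CLK,\qquad\langle T\rangle\le K+C\langle n\rangle\le CLK .
\end{equation}

Next, $W=\frac12\sum_iV_i(x_i)$ with $V_i=N^{-1}\sum_{j\ne i}\theta(\cdot-x_j)$. Fix the positions $x_j$, $j\ne i$, such that $\Psi$ does not vanish for all $x_i$. Their contribution to $W$ is then at most $2L$. Since $\theta*\theta\le C\theta$, we get $\|V_i\|^2\le CL/N$. With $\|V_i\|_1\le C$, this gives $\|V_i\|_{3/2}\le C(L/N)^{1/3}$. The Sobolev inequality in $x_i$ yields
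\[
\langle W\rangle\le C(L/N)^{1/3}\langle T\rangle .
\]
Finally, $\langle H\rangle\ge K-C\delta_N\langle n\rangle-C\langle W\rangle$, because $h\le h_0+\delta_N$. For fixed $L$ and large $N$, (\ref{TK}) gives $\langle H\rangle\ge K/2$ and $\langle Z\rangle\le CLK$, with $C$ independent of $L$. $\square$

\section{Dense configurations}

We prove Lemma~\ref{lem3} in four steps. Let $\|\Psi\|=1$, and let $\EE$ be the expectation for the probability density $\Psi^2$. Since $Z\le3N/2$, large $z$ implies large $N$. We may suppose that $\langle H\rangle\le z$. The potential energy is bounded in absolute value by $CZ$, so $\langle T\rangle\le Cz$.

\subsection{A random one-body function}

We freeze half of the bosons. This is a probabilistic variant of an idea of L\'evy-Leblond \cite{levy69}; see also \cite{kies12} for the use of $\Psi^2$ in mean-field limits. Let $N'=\lfloor N/2\rfloor$, and let $u^2$, with $u\ge0$, be the conditional density of $x_N$ given $x_1,\dots,x_{N'}$. One-body potentials have the same mean in $u$ as in $\Psi$, and the Cauchy--Schwarz inequality gives $N\EE\|\nabla u\|^2\le\langle T\rangle$.

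For a function $f$, let $A_1$ and $A_2$ be the averages of $f(x_i)$ over $i\le N'$ and over $i>N'$. The number $A_0=\int fu^2$ is the conditional mean of $A_2$. By orthogonality and the symmetry of $\Psi$,
\[
\EE|A_1-A_0|^2+\EE|A_2-A_0|^2=\EE|A_1-A_2|^2=\frac12\left(\frac1{N'}+\frac1{N-N'}\right)\EE|f(x_1)-f(x_2)|^2 .
\]
Consequently,
\begin{equation}
\label{fluct}
\EE\Big|\sum_if(x_i)-N\int fu^2\Big|^2\le C\,\Big\langle\sum_i|f(x_i)|^2\Big\rangle .
\end{equation}
For $f=e^{ip\cdot x}$, we also get $\EE|A_0|^2=\EE|A_2|^2-\EE|A_2-A_0|^2=\EE\,e^{ip\cdot(x_1-x_2)}+O(1/N)$, uniformly in $p$. An integration against $\hat w$ gives
\begin{equation}
\label{pair}
\EE\,w(x_1-x_2)=2\,\EE I(u)+O(1/N).
\end{equation}
The same holds with $w$ replaced by $\theta$, since $\hat\theta\in L^1$.

Set $\psi=\sqrt{N/z}\,u$. For large $z$, we have
\begin{equation}
\label{apriori}
\int\theta\psi^2\le8\quad\textrm{almost surely},\qquad\frac12\le\EE\|\nabla\psi\|^2\le C .
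\end{equation}
The first bound holds because $NA_2\le2n\le8z$ for $f=\theta$. The last one follows from $\langle T\rangle\le Cz$. For the remaining one, Hardy's inequality gives $\theta(\cdot-y)\le-\Delta$ for all $y$, so that $z\le\langle Z\rangle\le\frac32z\,\EE\|\nabla\psi\|^2+C$ by (\ref{pair}).

We fix $R$, independent of $N$ and $z$, such that $h\,s(\psi)+2h\le\ell R^2/2$ whenever $\int\theta\psi^2\le8$.

\subsection{A vector field for the recoil}

Let $0<\epsilon<1/3$. Constants which depend on $\epsilon$ are written $C_\epsilon$. Choose $\tilde v\in C_c^\infty$ with $\|\nabla v-\nabla\tilde v\|_3$ small, and let $\tilde M$ be defined as $M$ with $v$ replaced by $\tilde v$. By (\ref{Ucont}), we can choose $\tilde v$ and $0<r_\epsilon\le1$ so that, for all $\psi\in\dot H^1$ with $\|\nabla\psi\|\le R$,
\begin{equation}
\label{Taylor}
|M(\psi)-\tilde M(\psi)|\le\epsilon,\qquad U_\psi(y)-U_\psi(0)\ge G(\psi)\cdot y-y\cdot(M(\psi)+\epsilon)y\quad\textrm{for } |y|\le r_\epsilon .
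\end{equation}
Here $G(\psi)=\nabla U_\psi(0)$, and matrices carry the operator norm.

Let $F=(-\nabla v,-\frac12\nabla^2\tilde v)$, and define
\[
S(\psi)=\int F\psi^2=(G(\psi),\tilde M(\psi)),\qquad S'_\mu(\psi)=\int(\partial_\mu F)\,\psi^2=-2\int F\,\psi\,\partial_\mu\psi\qquad(\mu=1,2,3).
\]
We have $|F|\le C_\epsilon\theta$ and $|\nabla F|\le C_\epsilon/|x|$. In particular, $S$ and $S'$ are bounded quadratic forms on $\dot H^1$.

Let $0\le\varrho\le1$ be smooth, equal to 1 near the origin and supported in $|G|\le6\epsilon r_\epsilon$. For a vector $G$ and a symmetric matrix $\tilde M$, we put
\begin{equation}
\Phi(G,\tilde M)=\frac{1-\epsilon}2\,\varrho(G)\,\Omega^{-1/2}G,\qquad\Omega=(\tilde M^2+\epsilon^2)^{1/2}+2\epsilon\ge3\epsilon .
\end{equation}
The field $\Phi$ is smooth and $|\Phi|\le1$. We define $d(S,S')=\sum_\mu S'_\mu\cdot\nabla_S\Phi_\mu(S)$, and write $\Phi(\psi)$ and $d(\psi)$ for the values at $S(\psi)$, $S'(\psi)$. For $\|\nabla\psi\|\le R$, two properties hold:
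\begin{align}
\label{P1}
&(1+\epsilon)|\Phi(\psi)|^2\le(1-\epsilon)\left[\sup U_\psi-U_\psi(0)\right],\\
\label{P2}
&d(\psi)\ge\tr\sqrt{M(\psi)}-C\sqrt\epsilon\qquad\textrm{if $U_\psi$ is maximal at the origin}.
\end{align}

For (\ref{P1}), we may suppose that $|G|\le6\epsilon r_\epsilon$. Then $y=\frac12\Omega^{-1}G$ is allowed in (\ref{Taylor}). Since $M+\epsilon\le\Omega$, we get $\sup U_\psi-U_\psi(0)\ge\frac14G\cdot\Omega^{-1}G$, and (\ref{P1}) follows.

For (\ref{P2}), we have $G=0$ and $M\ge0$, so that $d=(1-\epsilon)\tr(\Omega^{-1/2}M)$. From $\tilde M\ge-\epsilon$, we get $\Omega\le\tilde M+5\epsilon\le M+6\epsilon$. The inverse square root is operator decreasing, hence
\[
\tr(\Omega^{-1/2}M)\ge\tr\left[(M+6\epsilon)^{-1/2}M\right]\ge\tr\sqrt M-3\sqrt{6\epsilon}.
\]
As $\tr\sqrt M\le CR$, this proves (\ref{P2}).

\subsection{Reduction to a one-body functional}

Let $\hat S=z^{-1}\sum_iF(x_i)$ and $\hat S'_\mu=\DD_\mu\hat S$. As in the vector field proofs of many-particle Hardy inequalities \cite{hoff08}, we expand $\|\sqrt\eta\,\DD\Psi+\sqrt{hz}\,\Phi(\hat S)\Psi\|^2\ge0$ and integrate by parts:
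\begin{equation}
\label{square}
\eta\|\DD\Psi\|^2\ge\sqrt{\eta hz}\;\EE\,d(\hat S,\hat S')-hz\,\EE|\Phi(\hat S)|^2 .
\end{equation}
By (\ref{fluct}), Hardy's inequality and $\langle T\rangle\le Cz$,
\[
\EE|\hat S-S(\psi)|^2+\EE|\hat S'-S'(\psi)|^2\le C_\epsilon/z .
\]
By $n\le4z$ and (\ref{apriori}), $\hat S$ and $S(\psi)$ are bounded by $C_\epsilon$, and $|S'(\psi)|\le C_\epsilon\|\nabla\psi\|$. The smoothness of $\Phi$ and the Cauchy--Schwarz inequality then give
\[
\EE|\Phi(\hat S)|^2\le(1+\epsilon)\,\EE|\Phi(\psi)|^2+\frac{C_\epsilon}z,\qquad\EE|d(\hat S,\hat S')-d(\psi)|\le\frac{C_\epsilon}{\sqrt z}.
\]
Together with (\ref{pair}) and (\ref{square}), this yields
\begin{align}
\label{HJ}
\langle H\rangle&\ge\sqrt z\;\EE J-C_\epsilon,\\
\label{J}
J&=\sqrt z\left\{\frac Nz\left[\|\nabla u\|^2-\lambda I(u)-h\,s(u)\right]-(1+\epsilon)h|\Phi(\psi)|^2\right\}+\sqrt{\eta h}\,d(\psi).
\end{align}

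We show below that there are $c_3,C_3>0$, independent of $\epsilon$, such that
\begin{equation}
\label{claim}
J\ge c_3\|\nabla\psi\|^2-C_3\sqrt\epsilon
\end{equation}
for all $z\ge z(\epsilon)$, $N\ge2z/3$ and $u\in\mathcal B$ with $\int\theta\psi^2\le8$. If we fix $\epsilon$ with $C_3\sqrt\epsilon\le c_3/4$, then (\ref{apriori}) and (\ref{HJ}) give $\langle H\rangle\ge c_3\sqrt z/4-C_\epsilon$. This proves Lemma~\ref{lem3}.

\subsection{Proof of (\ref{claim})}

If $\|\nabla\psi\|\ge R$, then (\ref{coer}), $|\Phi|\le1$ and the choice of $R$ give $J\ge(\ell\sqrt z/2-C_\epsilon)\|\nabla\psi\|^2$, which suffices.

For the other case, consider any sequence with $z\to\infty$, $\|\nabla\psi\|\le R$ and $J$ bounded above. It is enough to show that, along a subsequence,
\begin{equation}
\label{goal}
\liminf\left(J-c_3\|\nabla\psi\|^2\right)\ge-C\sqrt\epsilon,
\end{equation}
with $c_3$ and $C$ independent of $\epsilon$ and of the sequence. Then (\ref{claim}) follows by contradiction, with $C_3=2C$.

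Let $\sigma=\max U_\psi\le CR^2$. Let $\tilde u$ be a translate of $u$ for which the maximum is at the origin, and let $\tilde s=s(\tilde u)=z\sigma/N$. By (\ref{hbeta}) and (\ref{P1}),
\begin{equation}
\label{J2}
J\ge J_0+\epsilon h\sqrt z\,[\sigma-s(\psi)]+\sqrt{\eta h}\,d(\psi),\qquad J_0=\frac N{\sqrt z}\left[\mathcal E(\tilde u)-(1-\beta)\delta_N\tilde s\right].
\end{equation}
Here $d(\psi)$ is bounded and $\delta_N\to0$. Dividing by $\sqrt z$, we find
\begin{equation}
\label{lims}
\frac Nz\,\mathcal E(\tilde u)\to0,\qquad\sigma-s(\psi)\to0,\qquad\textrm{and hence}\quad\frac Nz\,\mathcal E(u)\to0 .
\end{equation}
We pass to a subsequence with $\sigma\to\sigma_*$.

Suppose first that $\sigma_*=0$. By (\ref{coer}) and (\ref{lims}), $\|\nabla\psi\|\to0$, so $d(\psi)\to0$. If $\lambda<\lambda_c$, we use $\mathcal E(\tilde u)\ge c\tilde s^2$ and Young's inequality $\delta_N\tilde s\le c\tilde s^2+C\sqrt{\tilde s/N}$. If $\lambda>\lambda_c$, we use $\mathcal E\ge0$ and $\tilde s\le\max v$. In both cases $J_0\ge-C\sqrt\sigma\to0$, and (\ref{goal}) holds.

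Suppose now that $\sigma_*>0$. By (\ref{lims}), both $u$ and $\tilde u$ are minimising sequences. By Lemma~\ref{lem1}, a subsequence of $\psi$ converges in $\dot H^1$ to
\[
\psi_*=\sqrt{\sigma_*}\,\phi\quad(\lambda<\lambda_c),\qquad\textrm{or}\qquad\psi_*=\sqrt{\sigma_*/s(u_*)}\;u_*\ \textrm{ with }u_*\in\mathcal M\quad(\lambda>\lambda_c).
\]
Put $\Theta=\sqrt{\eta\hH}\tr\sqrt{M(\psi_*)}$. The function $U_{\psi_*}$ is maximal at the origin. So (\ref{P2}) and the continuity of $d$ give $\lim\sqrt{\eta h}\,d(\psi)\ge\Theta-C\sqrt\epsilon$.

If $\lambda<\lambda_c$, Lemma~\ref{lem1} gives $\mathcal E(\tilde u)\ge(1-\beta)B\tilde s^2$ eventually. The inequality of arithmetic and geometric means gives $\delta_N\tilde s\le B\tilde s^2+3\sqrt{\eta k\tilde s/N}$. Hence
\[
\liminf J_0\ge-3(1-\beta)\sqrt{\eta k\sigma_*}=-(1-\beta)\Theta .
\]
If $\lambda>\lambda_c$, we have $\mathcal E\ge0$ and $\tilde s\to s(u_*)$. By the definition of $\Gamma$,
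\[
\liminf J_0\ge-(1-\beta)\,\Gamma\sqrt{\eta\hH\,\sigma_*s(u_*)}\ge-(1-\beta)\Theta .
\]
In both cases, (\ref{J2}) gives $\liminf J\ge\beta\Theta-C\sqrt\epsilon$. Finally, $\Theta\ge c\|\nabla\psi_*\|\ge(c/R)\|\nabla\psi_*\|^2$. This follows from $k>0$ in the first case, and from the compactness of $\mathcal M$, on which $M\ne0$, in the second. So (\ref{goal}) holds with $c_3=\beta c/R$. $\square$

\end{document}
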